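\documentclass[12pt]{article}
\title{A short proof of an explicit zero-free region\\ for the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{indentfirst}
\usepackage{url}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that $\zeta(\sigma+it)\neq 0$ for $t\geq 3$ and $\sigma\geq 1-1/(4.8\log t)$. This contains the region of Bellotti, Trudgian and Yang, in which the constant is $4.896$. The proof applies the explicit formula twice. It requires no earlier zero-free region, no numerical verification of the Riemann hypothesis, and no computer.
\end{abstract}

\section{Introduction}
Most proofs that the Riemann zeta-function does not vanish near the line $\sigma=1$ begin by summing $\Lambda(n)n^{-\sigma}$ against a non-negative trigonometric polynomial in $t\log n$. The resulting inequality sets a hypothetical zero against the pole at $s=1$. In this way de la Vall\'{e}e Poussin showed in 1899 that, for some constant $R$,
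\[
\zeta(\sigma+it)\neq 0\qquad\text{for}\qquad \sigma>1-\frac{1}{R\log t},\qquad t\geq 3.
\]
Stechkin \cite{Stechkin} reduced $R$ by pairing each zero with its reflection in the critical line, and Heath-Brown \cite{HB} introduced smooth weights that allow one to work inside the critical strip. Kadiri \cite{Kadiri} combined these devices to reach $R=5.69693$. This became $5.559$ in \cite{MTY}, and then $4.896$ in the work of Bellotti, Trudgian and Yang \cite[Theorem 1]{BTY}.

The argument in \cite{BTY} treats three ranges of $t$. Below $3\cdot 10^{12}$ it uses the verification of the Riemann hypothesis in \cite{PT}. Above $\exp(76.47)$ it uses the explicit Littlewood region of \cite{Yang}, which rests on exponential sums. In between, it enlarges a known zero-free region by iteration, using a trigonometric polynomial of degree $16$, a polynomial approximation to an ideal weight, and machine-certified bounds for the primes up to $100$. More recently a zero-free half-plane \cite{OpenAI} and the Riemann hypothesis itself \cite{Alpoge} have been announced. These imply far more than is proved here, but they lie much deeper (written proofs of the latter run to several hundred pages, see \cite{Banks}), and we make no use of them.

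Our aim is to prove the following by one short argument that covers every height.

\begin{thm}\label{main}
There are no zeroes of $\zeta(\sigma+it)$ with $t\geq 3$ and $\sigma\geq 1-1/(4.8\log t)$.
\end{thm}

This contains \cite[Theorem 1]{BTY}, and also the version with $R=4.8594$ stated in \cite[Theorem 2]{BTY}. We deduce it from two lemmas with opposite conclusions. Throughout, $\rho=\beta+i\gamma$ runs over the non-trivial zeroes, for which $0\leq\beta\leq 1$. They are listed with multiplicity, and different copies of a multiple zero count as different zeroes. For $t>9$ put
\begin{equation}\label{eta}
L:=\log t,\qquad \eta:=\frac{1}{4.8L}<\frac{1}{10}.
\end{equation}
Given a zero $\rho_0=\beta_0+it$, we call any other zero with $\beta>1-2\eta$ and $0<\gamma\leq 5t$ a \emph{companion} of $\rho_0$.

\begin{lemma}\label{none}
A zero $\rho_0=\beta_0+it$ with $t>9$ and $\beta_0\geq 1-\eta$ has no companion.
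\end{lemma}

\begin{lemma}\label{some}
A zero $\rho_0=\beta_0+it$ with $t>9$ and $\beta_0\geq 1-\eta$ has a companion.
\end{lemma}

To pass to Theorem \ref{main} we recall the classical identity \cite[Chapter 12]{Davenport}
\[
\sum_{\rho}\Re\frac{1}{\rho}=1+\frac{C_0}{2}-\frac12\log 4\pi=0.02309\ldots,
\]
in which $C_0$ is Euler's constant. All the terms are non-negative. When $\beta>1/2$, the zeroes $\beta+i\gamma$ and $1-\beta+i\gamma$ together contribute at least $1/(1+\gamma^2)$. Hence
\begin{equation}\label{hadamard}
\sum_{\beta>1/2}\frac{1}{1+\gamma^2}<\frac{1}{43}.
\end{equation}
No term here can have $\gamma=0$. The terms therefore come in conjugate pairs, so that $1+\gamma^2>86$, and
\begin{equation}\label{nine}
|\gamma|>9\qquad\text{whenever}\qquad\beta>1/2.
\end{equation}
A zero in the region of Theorem \ref{main} has real part exceeding $1/2$, and so has $t>9$. Lemmas \ref{none} and \ref{some} then contradict each other, and Theorem \ref{main} follows.

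In \S\ref{reasons} we explain the strategy and the origin of its ingredients. In \S\ref{test} we introduce the test function and insert it into the explicit formula. In \S\ref{trig} we record two trigonometric inequalities, and in \S\ref{proofs} we prove Lemmas \ref{none} and \ref{some}.

\section{Reasons for using two weights}\label{reasons}
This section is motivational, and the proofs do not depend on it. We attach to $\Lambda(n)n^{-1/2}$ the weight $w(\log n)/\cosh(b\log n)$, where $w$ is a Gaussian. Every zero with $|\beta-1/2|\leq b$ then enters the explicit formula with a favourable sign. For $b=1/2$ this is the device of Odlyzko and Poitou in the theory of discriminant bounds \cite{Odlyzko,Poitou}. For $b=\sigma-1/2$ we have
\[
\frac{n^{-1/2}}{2\cosh(b\log n)}=\frac{n^{-\sigma}}{1+n^{1-2\sigma}},
\]
which is the ideal weight singled out in \cite[\S3]{BTY}. It is replaced there by an approximation, in order to meet the hypotheses of Kadiri's explicit formula. In Weil's formula it can be used as it stands.

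Decreasing $b$ strengthens the final inequality, but zeroes with $\beta>1/2+b$ may then have the wrong sign. The iteration in \cite{Kadiri,BTY} pushes $1/2+b$ back as far as the edge of the zero-free region, that is, to about $1-\eta$. However, there is no need to stop at $\rho_0$ itself, since its contribution is the one that we evaluate and keep. Only the \emph{other} zeroes are an obstacle. An argument of the type used by Landau and Page for real zeroes \cite[Chapter 14]{Davenport}, run with $b=1/2$, shows that up to height $5t$ these lie to the left of $1-2\eta$. This is Lemma \ref{none}. We may then take $b=1/2-2\eta$, which leads to Lemma \ref{some}.

The idea of bounding the second zero in order to improve the bound for the first is due to Heath-Brown \cite{HB}, and was developed by Xylouris \cite{Xylouris}. They applied it to Dirichlet $L$-functions of sufficiently large modulus. Our observation is that, for $\zeta(s)$, it gains enough to make all the numerical optimisation unnecessary, and that with the weight above the secondary terms are either favourable or exponentially small, even at low heights.

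\section{The test function}\label{test}
From now on $t>9$ is fixed, and $L$ and $\eta$ are as in \eqref{eta}.

\begin{definition}[The functions $f$ and $F$]\label{def}
For $0<b\leq 1/2$ let
\[
w(u):=e^{-(5\eta u/2)^2},\qquad f(u):=\frac{w(u)}{\cosh bu},
\]
\[
F(z):=\int_0^\infty f(u)\cosh zu\,\mathrm{d}u=\frac12\int_{-\infty}^{\infty}f(u)e^{zu}\,\mathrm{d}u.
\]
\end{definition}

The function $F$ is entire and even, satisfies $F(\overline z)=\overline{F(z)}$, and is positive and increasing on $[0,\infty)$. For real $y$ we have $\int_0^\infty w(u)\cos yu\,\mathrm{d}u=ME(y)$, where
\begin{equation}\label{M}
E(y):=e^{-y^2/(25\eta^2)},\qquad M:=\frac{\sqrt\pi}{5\eta}=0.96\sqrt{\pi}\,L>1.7L.
\end{equation}
In particular
\begin{equation}\label{edge}
\Re F(b+iy)=ME(y).
\end{equation}

\begin{lemma}[Positivity and decay]\label{size}
Let $x$ and $y$ be real. Then
\begin{align}
\Re F(x+iy)&\geq F(x)E(y)>0\qquad\text{if } |x|\leq b,\label{positive}\\
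|F(x+iy)|&\leq 3F(x)e^{-2|y|}.\label{decay}
\end{align}
\end{lemma}

\begin{proof}
By continuity it is enough to prove \eqref{positive} for $|x|<b$. We use the standard integral \cite[\S3.981]{GR}
\[
\frac{\cosh xu}{\cosh bu}=\int_{-\infty}^{\infty}p(v)\cos uv\,\mathrm{d}v,\qquad p(v):=\frac{1}{b}\cdot\frac{\cos\frac{\pi x}{2b}\,\cosh\frac{\pi v}{2b}}{\cosh\frac{\pi v}{b}+\cos\frac{\pi x}{b}}>0,
\]
which is Poisson's formula for the strip. It gives
\[
\Re F(x+iy)=\int_0^\infty w(u)\frac{\cosh xu}{\cosh bu}\cos yu\,\mathrm{d}u=M\int_{-\infty}^{\infty}p(v)\,\frac{E(y+v)+E(y-v)}{2}\,\mathrm{d}v.
\]
The last fraction equals $E(y)E(v)\cosh(2yv/(25\eta^2))$, and so is at least $E(y)E(v)$. The case $y=0$ shows that $F(x)=M\int p(v)E(v)\,\mathrm{d}v$, and \eqref{positive} follows.

For \eqref{decay} we may assume that $y\geq 0$. Since $2b\leq 1<\pi/2$, we can move the path of integration in the second formula for $F$ to the line $\Im u=2$ without meeting a pole. For real $u$ we have
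\[
|w(u+2i)|=e^{25\eta^2}w(u),\qquad |\cosh b(u+2i)|^2=\cosh^2bu-\sin^22b\geq\cos^22b\,\cosh^2bu,
\]
and $|e^{(x+iy)(u+2i)}|=e^{xu-2y}$. This proves \eqref{decay}, because $e^{25\eta^2}/\cos 2b\leq e^{1/4}/\cos 1<3$.
\end{proof}

The next lemma contains the only numerical work of any substance.

\begin{lemma}[Four values of $F$]\label{values}
We have
\[
F(b-\eta)>0.8M,\qquad F(b-2\eta)>0.67M,\qquad F(b+2\eta)<2M,
\]
and
\[
30F(b+\eta)-18F(b+2\eta)>8.001M.
\]
\end{lemma}

\begin{proof}
Let $J(a):=e^{a^2}(1+\erf a)$. Completing the square gives $\int_0^\infty w(u)e^{j\eta u}\,\mathrm{d}u=MJ(j/5)$. Since $\cosh((b+h)u)/\cosh bu=e^{hu}-(1-\tanh bu)\sinh hu$, it follows that
\[
F(b+j\eta)=MJ(j/5)-R_j,\qquad R_j:=\int_0^\infty w(u)(1-\tanh bu)\sinh(j\eta u)\,\mathrm{d}u.
\]
Here $R_{-j}=-R_j$ and $R_2\geq 2R_1\geq 0$, whence $18R_2-30R_1\geq 0$. The terms $R_j$ can therefore be dropped from each of the four inequalities. From tables, or from the Taylor series, $\erf 0.2=0.222702\ldots$ and $\erf 0.4=0.428392\ldots$, so that
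\[
J(-0.4)>0.67,\qquad J(-0.2)>0.8,\qquad J(0.2)>1.2725,\qquad J(0.4)<1.6763.
\]
Finally, $30\cdot 1.2725-18\cdot 1.6763=8.0016$.
\end{proof}

We now recall the explicit formula of Guinand and Weil; see \cite{Weil} or \cite[\S5.5]{IK}. Let $g$ be real, even and smooth, with $g,g',g''=O(e^{-|u|})$, and let $G(z):=\int_{-\infty}^\infty g(u)e^{zu}\,\mathrm{d}u$. Then
\begin{equation}\label{weil}
2\sum_{n\geq 1}\frac{\Lambda(n)}{\sqrt n}g(\log n)=2G(\tfrac12)-\sum_\rho G(\rho-\tfrac12)+\frac{1}{2\pi}\int_{-\infty}^{\infty}G(iy)\Omega(y)\,\mathrm{d}y,
\end{equation}
where the sums and the integral converge absolutely, and
\[
\Omega(y):=\Re\frac{\Gamma'}{\Gamma}\left(\frac14+\frac{iy}{2}\right)-\log\pi.
\]

\begin{lemma}[The basic inequality]\label{basic}
For real $\tau$ let
\[
S(\tau):=\frac12\sum_{n\geq1}\frac{\Lambda(n)}{\sqrt n}f(\log n)\cos(\tau\log n).
\]
If $|\tau|\leq 6t$ then
\[
S(\tau)\leq\Re F(\tfrac12+i\tau)-\sum_{\beta>1/2}\Re F(\rho-\tfrac12-i\tau)+\frac L4.
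\]
When $\tau=0$ the term $L/4$ may be omitted.
\end{lemma}

\begin{proof}
Apply \eqref{weil} with $g(u)=f(u)\cos\tau u$, for which $G(z)=F(z+i\tau)+F(z-i\tau)$. Both $F$ and $\Omega$ are even, and the zeroes are symmetric under $\rho\mapsto1-\rho$. Hence
\[
S(\tau)=\Re F(\tfrac12+i\tau)-\frac12\sum_\rho F(\rho-\tfrac12-i\tau)+\frac{A(\tau)}{4},\qquad A(\tau):=\frac1\pi\int_{-\infty}^\infty F(iy)\Omega(\tau+y)\,\mathrm{d}y.
\]
In the sum, the zeroes $\rho$ and $1-\overline\rho$ give complex conjugate terms, and the zeroes on the critical line give positive terms by \eqref{positive}. It therefore remains to show that $A(0)\leq 0$ and that $A(\tau)\leq L$ for $|\tau|\leq 6t$.

For $\Re z\geq 1/2$, Stirling's formula reads
\[
\frac{\Gamma'}{\Gamma}(z)=\log z-\frac{1}{2z}-\int_0^\infty\frac{\{v\}-\{v\}^2}{(z+v)^3}\,\mathrm{d}v,
\]
where $\{v\}$ is the fractional part of $v$. The integral has modulus at most
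\[
\frac14\int_0^\infty\frac{\mathrm{d}v}{(|z|^2+v^2)^{3/2}}=\frac{1}{4|z|^2}\leq\Re\frac{1}{2z},
\]
so $\Re(\Gamma'/\Gamma)(z)\leq\log|z|$. Taking $z=5/4+iy/2$ and using $(\Gamma'/\Gamma)(z-1)=(\Gamma'/\Gamma)(z)-1/(z-1)$, we obtain
\[
\Omega(y)\leq\frac12\log\frac{y^2+25/4}{4\pi^2}.
\]
By \eqref{positive} and Fourier inversion, $F(iy)/\pi$ is an even probability density, since $f(0)=1$. Its variance is $-f''(0)=b^2+25\eta^2/2\leq 3/8$. Jensen's inequality now gives
\[
A(\tau)\leq\frac12\log\frac{\tau^2+25/4+3/8}{4\pi^2}<\frac12\log\frac{\tau^2+7}{39}.
\]
This is negative when $\tau=0$, and less than $\log t$ when $|\tau|\leq6t$.
\end{proof}

\section{The trigonometric polynomials}\label{trig}
We need two non-negative trigonometric polynomials, one for each lemma. They are
\begin{align*}
(1+\cos\theta)(1+\cos\phi)&=1+\cos\theta+\cos\phi+\tfrac12\cos(\theta+\phi)+\tfrac12\cos(\theta-\phi),\\
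2(2+3\cos\theta+\cos2\theta)^2&=18+30\cos\theta+17\cos2\theta+6\cos3\theta+\cos4\theta.
\end{align*}
Both are classical; the second was used by Rosser \cite{Rosser}. Put $\theta=t\log n$ and $\phi=\tau\log n$, and sum against the non-negative weights $\Lambda(n)n^{-1/2}f(\log n)$. For every real $\tau$ and every $b$ in Definition \ref{def} we find that
\begin{align}
S(0)+S(t)+S(\tau)+\tfrac12S(t+\tau)+\tfrac12S(t-\tau)&\geq0,\label{first}\\
18S(0)+30S(t)+17S(2t)+6S(3t)+S(4t)&\geq0.\label{second}
\end{align}

\section{Proofs of Lemmas \ref{none} and \ref{some}}\label{proofs}

\begin{proof}[Proof of Lemma \ref{none}]
Suppose that $\rho_1=\beta_1+i\gamma_1$ is a companion of $\rho_0$. Then $9<\gamma_1\leq5t$, by \eqref{nine}. Take $b=1/2$. By \eqref{positive} every term of the sum over zeroes in Lemma \ref{basic} is positive, so we may keep whichever terms we please. By \eqref{edge} the term $\Re F(\tfrac12+i\tau)$ equals $ME(\tau)$. Also, as $F$ is increasing, Lemma \ref{values} gives
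\[
F(\beta_0-\tfrac12)>0.8M,\qquad F(\beta_1-\tfrac12)>0.67M.
\]
We keep $\rho_0$ when estimating $S(t)$, both $\rho_1$ and $\rho_0$ when estimating $S(\gamma_1)$, and no zeroes otherwise. Using \eqref{positive} for the contribution of $\rho_0$ to $S(\gamma_1)$, we obtain
\begin{align*}
S(0)&\leq M,\\
S(t)&\leq ME(9)-0.8M+L/4,\\
S(\gamma_1)&\leq ME(9)-0.67M-0.8ME(t-\gamma_1)+L/4,\\
S(t+\gamma_1)&\leq ME(9)+L/4,\\
S(t-\gamma_1)&\leq ME(t-\gamma_1)+L/4.
\end{align*}
Substitute these into \eqref{first} with $\tau=\gamma_1$. The total coefficient of $ME(t-\gamma_1)$ is $-0.3$, so this term can be discarded however close $\gamma_1$ is to $t$. Since $E(9)<e^{-324}$, we are left with
\[
0\leq-0.46M+0.75L.
\]
But $0.46M>0.78L$ by \eqref{M}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{some}]
Suppose that $\rho_0$ has no companion. Take $b=1/2-2\eta$, and apply Lemma \ref{basic} with $\tau=kt$ for $0\leq k\leq4$. The zeroes with $1/2<\beta\leq1-2\eta$ can be discarded by \eqref{positive}. Those with $\beta>1-2\eta$ are $\rho_0$, $\overline{\rho_0}$, and possibly some zeroes with $|\gamma|>5t$.

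Apart from $\rho_0$ in the case $k=1$, each of these remaining zeroes satisfies
\[
y:=|\gamma-kt|\geq\max(9,\,|\gamma|/5).
\]
Then $1+\gamma^2\leq26y^2$, and so
\[
(1+\gamma^2)e^{-2y}\leq26y^2e^{-2y}\leq26\cdot81e^{-18}<4\cdot10^{-5}.
\]
By \eqref{hadamard}, the sum of $e^{-2y}$ over these zeroes is less than $10^{-6}$. Now $F(1/2)=F(b+2\eta)<2M$, so \eqref{decay} shows that their total contribution has modulus less than $6\cdot10^{-6}M$. Likewise $|F(\tfrac12+ikt)|<6e^{-18}M<10^{-7}M$ for $k\geq1$.

When $k=1$ the zero $\rho_0$ contributes $F(\beta_0-\tfrac12)\geq F(b+\eta)$ to the sum. Therefore
\begin{align*}
S(0)&\leq F(b+2\eta)+10^{-5}M,\\
S(t)&\leq-F(b+\eta)+L/4+10^{-5}M,\\
S(kt)&\leq L/4+10^{-5}M\qquad(k=2,3,4).
\end{align*}
Substituting these into \eqref{second} and using Lemma \ref{values}, we obtain
\[
0\leq18F(b+2\eta)-30F(b+\eta)+\frac{54}{4}L+72\cdot10^{-5}M<-8M+13.5L.
\]
But $8M>13.6L$ by \eqref{M}. This contradiction proves Lemma \ref{some}, and completes the proof of Theorem \ref{main}.
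\end{proof}

\begin{thebibliography}{99}

\bibitem{Alpoge}
L.~Alp\"oge (with Claude).
Announcement of a proof of the Riemann hypothesis, with accompanying Lean formalization, 20 November 2026. \url{https://alpo.ge/remark.pdf}.

\bibitem{Banks}
W.~D. Banks.
The Alp\"oge--Claude proof of the Riemann hypothesis.
arXiv:2612.09198, 2026.

\bibitem{BTY}
C.~Bellotti, T.~Trudgian and A.~Yang.
Zero-free regions inspired by work of Heath-Brown.
arXiv:2603.21490, 2026.

\bibitem{Davenport}
H.~Davenport.
\emph{Multiplicative Number Theory}, third edition.
Springer, 2000.

\bibitem{GR}
I.~S. Gradshteyn and I.~M. Ryzhik.
\emph{Table of Integrals, Series, and Products}, seventh edition.
Academic Press, 2007.

\bibitem{HB}
D.~R. Heath-Brown.
Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression.
\emph{Proc. London Math. Soc.} (3), 64:265--338, 1992.

\bibitem{IK}
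H.~Iwaniec and E.~Kowalski.
\emph{Analytic Number Theory}.
American Mathematical Society, 2004.

\bibitem{Kadiri}
H.~Kadiri.
Une r\'egion explicite sans z\'eros pour la fonction $\zeta$ de Riemann.
\emph{Acta Arith.}, 117:303--339, 2005.

\bibitem{MTY}
M.~J. Mossinghoff, T.~S. Trudgian and A.~Yang.
Explicit zero-free regions for the Riemann zeta-function.
\emph{Res. Number Theory}, 10, 2024. arXiv:2212.06867.

\bibitem{Odlyzko}
A.~M. Odlyzko.
Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results.
\emph{S\'em. Th\'eor. Nombres Bordeaux} (2), 2:119--141, 1990.

\bibitem{OpenAI}
OpenAI.
The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.
Preprint, 30 September 2026. \url{https://github.com/openai/math}.

\bibitem{PT}
D.~Platt and T.~Trudgian.
The Riemann hypothesis is true up to $3\cdot10^{12}$.
\emph{Bull. Lond. Math. Soc.}, 53:792--797, 2021.

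\bibitem{Poitou}
G.~Poitou.
Sur les petits discriminants.
\emph{S\'eminaire Delange--Pisot--Poitou}, 18, Exp.~6, 1976/77.

\bibitem{Rosser}
J.~B. Rosser.
Explicit bounds for some functions of prime numbers.
\emph{Amer. J. Math.}, 63:211--232, 1941.

\bibitem{Stechkin}
S.~B. Stechkin.
The zeros of the Riemann zeta-function.
\emph{Mat. Zametki}, 8:419--429, 1970.

\bibitem{Weil}
A.~Weil.
Sur les ``formules explicites'' de la th\'eorie des nombres premiers.
\emph{Comm. S\'em. Math. Univ. Lund}, Tome Suppl\'ementaire, 252--265, 1952.

\bibitem{Xylouris}
T.~Xylouris.
On the least prime in an arithmetic progression and estimates for the zeros of Dirichlet $L$-functions.
\emph{Acta Arith.}, 150:65--91, 2011.

\bibitem{Yang}
A.~Yang.
Explicit bounds on $\zeta(s)$ in the critical strip and a zero-free region.
\emph{J. Math. Anal. Appl.}, 534, 2024. arXiv:2301.03165.

\end{thebibliography}

\end{document}
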